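\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\T}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bl}{\mathbf l}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
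\newcommand{\fu}{\mathfrak u}
\newcommand{\G}{\mathfrak G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\hN}{\widehat{\mathcal N}}
\newcommand{\U}{\mathrm U}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title[Birational maps, currents and rational normal curves]
{Birational maps, currents and rational normal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The representations attached to a Grassmannian are defined by the vanishing of
powers of rank one matrices. We impose the same relations on currents
parametrized by a projective variety $X$ and determine when the resulting modules
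form the coordinate ring of a projective variety. This happens for all sizes of
matrices if and only if $X$ is a point or a rational normal curve. In that case we
construct monomial bases labeled by integer points of poset polytopes and obtain
toric degenerations of the corresponding graph closures. For every other $X$,
including all curves of positive genus, the ring is not finitely generated once
the matrices exceed an explicit size.
\end{abstract}

\maketitle

\section*{Introduction}
Let $B$ and $C$ be complex vector spaces of dimensions $b$ and $c$. The abelian Lie
algebra $\fa=B\T C$ is the open cell of the Grassmannian $\Gr(c,b+c)$. By
\cite{FFL}, the irreducible $\mathfrak{sl}_{b+c}$ module of highest weight
$m\om_c$ is the quotient of the symmetric algebra $S(\fa)$ by the $(m+1)$-st powers
of rank one matrices. E.~Feigin \cite{F1} included these modules in a family
$L_{m,M}$, whose duals form the coordinate ring of the graph closure of the
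birational map $\bP^{bc}\dashrightarrow\Gr(c,b+c)$. He found defining relations,
monomial bases with the Minkowski property and toric degenerations (see also
\cite{BSS,F2,F3}). The goal of this paper is to find out exactly how far this
picture extends from matrices to currents.

Let $A$ be a vector space of dimension $a$ and let $X\subset\bP(A)$ be an
irreducible closed subvariety, not contained in a hyperplane, with affine cone
$\widehat X$. We set
\[
V=A\T B\T C,\qquad
O=\{x\T f:\ x\in\widehat X,\ f\in\fa,\ \mathrm{rk}\,f\le 1\}.
\]
The modules we study are
\[
L_m=S(V)/(o^{m+1},\ o\in O),\qquad m\ge 0 .
\]
If $X$ is a point, these are the modules above. If $X$ is the rational normal curve
of degree $e$, the relations read $f(z)^{m+1}=0$ for the truncated currents
$f(z)=\sum_{s=0}^e f_sz^s$. This is the integrability relation for affine Lie
algebras used in \cite{FS,Tr}. Other choices of $X$ give currents on curves of higher
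genus or currents in several variables.

The spaces $L_m$ are finite-dimensional, and the natural maps
$L_{m+m'}\to L_m\T L_{m'}$ make
\[
\cR(X;B,C)=\bigoplus_{m\ge0}L_m^*
\]
a commutative algebra. An analogue of the Grassmannian, that is, a projective variety
with this coordinate ring, exists only if the algebra is finitely generated. Our main
result is the following classification.

\begin{thmA}\label{A}
The following conditions on $X$ are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X$ is a point or a rational normal curve.
\item The map $L_m\to L_1^{\T m}$ is injective for all $m\ge1$ and all $B,C$.
\item The algebra $\cR(X;B,C)$ is finitely generated for all $B,C$.
\item The algebra $\cR(X;B,C)$ is finitely generated for one pair $B,C$ with
\begin{equation}\label{bounds}
b\ge 3\binom a2,\qquad c\ge 3\binom{a+1}2-2 .
\end{equation}
\end{enumerate}
\end{thmA}

No smoothness or normality of $X$ is assumed. The theorem says in particular that
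there is no intermediate behavior: in the range \eqref{bounds} the algebra is either
generated in degree one or not finitely generated.

In the first case we prove much more. Following \cite{F1}, let $V_M$ be the quotient
of $S(V)$ by all monomials of degree $M+1$ and let $L_{m,M}\subset L_m\T V_M$ be the
submodule generated by the product $\ell_{m,M}$ of the cyclic vectors. We introduce
a poset $P$, drawn on a cylinder, whose elements label a basis $f_\al$ of $V$. Let
$S(m,M)$ be the set of $\bs\in\bZ_{\ge0}^P$ such that
\begin{equation}\label{ineq}
\sum_{\al\in P_1\cup\dots\cup P_r}s_\al\le rm+M
\quad\text{for all $r\ge1$ and all antichains }P_1,\dots,P_r .
\end{equation}

\begin{thmA}\label{B}
Let $X$ be a point or a rational normal curve. Then the vectors
$\prod_\al f_\al^{s_\al}\ell_{m,M}$, $\bs\in S(m,M)$, form a basis of $L_{m,M}$, and
the relations
\begin{equation}\label{relations}
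o_1^{k_1}\cdots o_r^{k_r}\ell_{m,M}=0,\qquad o_1,\dots,o_r\in O,\quad
k_1+\dots+k_r>rm+M
\end{equation}
are defining. The algebra $\bigoplus_{m,M}L_{m,M}^*$ is the coordinate ring of the
graph closure of the exponential map $\bP(\bC\oplus V)\dashrightarrow\bP(L_1)$. It
is normal and Cohen--Macaulay and admits a flat toric degeneration.
\end{thmA}

The algebra $\cR(X;B,C)$ has a second meaning: it is the extended symbolic Rees
algebra of the ideal of $X\times\bP(B)\times\bP(C)\subset\bP(V)$. For a point $X$ it
was described in \cite{DEP}. For a rational normal curve it was described in
\cite{Co} when $b=c=1$ and in \cite{Nam} when $b=1$. The idea of computing symbolic
powers by means of Greene's theorem, which we use in the proof of Theorem \ref{B}, is
due to Sullivant \cite{Su}, who also treats certain Hankel matrices with $2\times2$
blocks. The chains of $P$ correspond to the level one difference conditions of
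\cite{Tr}.

Roberts \cite{R} was the first to derive a non-Noetherian symbolic Rees algebra of a
prime ideal in a polynomial ring from Nagata's counterexample \cite{Nag} to Hilbert's
fourteenth problem (see the survey \cite{GS}). Our proof of the implication
(iv)$\Rightarrow$(i) also ends with a ring of Nagata type, in the form found by Mukai
\cite{M1,M2}. The main task is to find this ring for an arbitrary given $X$. We
construct a linear space that meets $X\times\bP(B)$ in finitely many points with
exactly three linear relations. We then show that a family of nearby linear spaces
recovers Mukai's ring from $\cR(X;B,C)$. The construction breaks down precisely for
the varieties in (i).

Let us mention some special cases. For a plane curve of degree at least three, and
for the plane itself, finite generation fails as soon as $b\ge9$ and $c\ge16$. For a
smooth curve $X$ of positive genus the blow-up of $\bP(V)$ along
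$X\times\bP(B)\times\bP(C)$ is not a Mori dream space in the range \eqref{bounds}. This
should be compared with the case $b=c=1$, where for complete embeddings of large
degree Thaddeus \cite{Th} constructed a finite sequence of flips. We also obtain a
Kac--Moody flag variety whose PBW graded coordinate ring is not generated by finitely
many of its components (Corollary \ref{KM}).

Two questions remain open. We do not claim that the bounds \eqref{bounds} are sharp.
Also, our argument needs the action of $GL(C)$, so it does not apply to the ideals of
the Pl\"ucker and Veronese embeddings of degree at least three.

The paper has three sections. In Section \ref{combinatorics} we define the poset $P$
and prove the Minkowski property. In Section \ref{algebra} we describe the dual spaces
of the modules and construct the bases. In Section \ref{geometry} we study the graph
closures and complete the proofs of both theorems.

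\section{Combinatorics}\label{combinatorics}
In this section we fix $b,c\ge1$ and $e\ge0$. Let
\[
P=\{(i,j,s)\in\bZ^3:\ 0\le i<b,\ 0\le j<c,\ 0\le s\le e\}.
\]
We call $i$, $j$ and $s$ the row, the column and the mode of an element. For
$(x,y)\in\bZ^2$ put
\[
\pi(x,y)=\bigl(x\bmod b,\ y\bmod c,\ \lfloor x/b\rfloor+\lfloor y/c\rfloor\bigr).
\]
The fibers of $\pi$ are the cosets of $\bZ(b,-c)$. A preimage of $\al\in P$ is called
a lift of $\al$. The number $h(\al)=cx+by$ does not depend on the lift.

\begin{dfn}
We write $\al\prec\al'$ if there are lifts $(x,y)$ of $\al$ and $(x',y')$ of $\al'$
with $x<x'$ and $y<y'$.
\end{dfn}

The lift of $\al$ can be prescribed, so the relation is transitive. It strictly
increases $h$, and hence is a partial order. Explicitly,
$(i,j,s)\prec(i',j',s')$ in exactly the following cases:
\begin{itemize}
\item $s'=s$, $i<i'$ and $j<j'$;
\item $s'=s+1$ and at least one of the inequalities $i<i'$, $j<j'$ holds;
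\item $s'\ge s+2$.
\end{itemize}

We view $\bs\in\bZ_{\ge0}^P$ as a multiset of size $|\bs|=\sum s_\al$. Its
\emph{content} consists of the multiset of its rows, the multiset of its columns and
the sum of its modes. Its \emph{weight} is $\wt(\bs)=\sum s_\al h(\al)^2$.

\begin{lem}\label{minimal}
Among the multisets with a given content exactly one is supported on an antichain. All
the others have strictly larger weight.
\end{lem}
\begin{proof}
Suppose that a multiset contains $\al\prec\al'$, with lifts as in the definition.
Replace this pair by $\pi(x,y')$ and $\pi(x',y)$. The new modes lie between the old
ones, so the new elements belong to $P$. The content does not change, and the weight
drops by $2bc(x'-x)(y'-y)>0$. Hence a multiset of minimal weight is supported on an
antichain.

It remains to show that a multiset of size $k$ supported on an antichain is determined
by its content. Its modes differ by at most one. So if their sum is $ks+l$ with
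$0\le l<k$, then $l$ elements have mode $s+1$ and the others have mode $s$. The elements
of mode $s+1$ must use the $l$ smallest rows and the $l$ smallest columns. Within each
mode the rows in increasing order must be matched with the columns in decreasing order.
\end{proof}

Recall the sets $S(m,M)$ defined by \eqref{ineq}. The set $S(1,0)$ consists of the
indicator functions of chains, including the empty one. The set $S(0,1)$ consists of zero
and the unit vectors.

\begin{example}
Let $e=0$. After reversing the order of the columns, the maximal antichains become the
Dyck paths of \cite{FFL}. So in this case $S(m,M)$ is the set considered in \cite{F1}.
\end{example}

\begin{prop}\label{Minkowski}
The set $S(m,M)$ is the Minkowski sum of $m$ copies of $S(1,0)$ and $M$ copies of
$S(0,1)$.
\end{prop}
\begin{proof}
The Minkowski sum satisfies \eqref{ineq}. Conversely, let $\bs\in S(m,M)$. Replace each
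$\al\in P$ by $s_\al$ pairwise incomparable copies. In the resulting poset let $c_k$ be
the largest size of a union of $k$ chains and let $a_r$ be the largest size of a union
of $r$ antichains. Greene's theorem \cite{Gr} states that $(c_k-c_{k-1})_{k\ge1}$ and
$(a_r-a_{r-1})_{r\ge1}$ are conjugate partitions of $|\bs|$. Counting the boxes outside
the first $m$ rows of the first partition, we get
\[
|\bs|-c_m=\max_{r\ge0}\,(a_r-rm)\le M .
\]
Hence all but at most $M$ elements are covered by $m$ disjoint chains.
\end{proof}

\section{Algebra}\label{algebra}
In this section we realize the duals of our modules as spaces of polynomials and use
this realization to construct bases.

\subsection{The dual spaces}
Here $X$ is arbitrary. The algebra $S(V)$ acts on the ring $\bC[V]$ of polynomial
functions, a vector $v$ acting by the derivative $\pa_v$. Let $S(V)/J$ be a
finite-dimensional graded quotient with cyclic vector $\ell$. The matrix coefficients
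$v\mapsto\langle\eta,\exp(v)\ell\rangle$ identify its dual with the space of polynomials
killed by $J$. In particular, $L_m^*$ is identified with
\[
F_m=\{f\in\bC[V]:\ \deg_t f(v+to)\le m\text{ for all }v\in V,\ o\in O\}.
\]
This space is finite-dimensional, because $O$ contains a basis of $V$. Matrix
coefficients multiply under tensor products. Therefore the map
$L_{m+m'}\to L_m\T L_{m'}$ is dual to the multiplication of polynomials, and
\[
\cR(X;B,C)=\bigoplus_{m\ge0}F_mu^m\subset\bC[V][u],\qquad
L_{m,M}^*=F_{m,M}:=F_m\cdot\bC[V]_{\le M}.
\]

\begin{lem}\label{symbolic}
Let $I$ be the ideal of $O$ and let $I^{(j)}$ be its symbolic powers, with
$I^{(j)}=\bC[V]$ for $j\le0$. Then
$\cR(X;B,C)\simeq\bigoplus_{j\in\bZ}I^{(j)}t^j$. This algebra is finitely generated if
and only if the symbolic Rees algebra $\bigoplus_{j\ge0}I^{(j)}t^j$ is.
\end{lem}
\begin{proof}
Let $f$ be homogeneous of degree $k$. The coefficient of $t^i$ in $f(v+to)$ has degree
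$k-i$ in $v$. So $f\in F_m$ if and only if $f$ vanishes to order at least $k-m$ at every
point of $O$. By the Zariski--Nagata theorem this means $f\in I^{(k-m)}$. The isomorphism
sends $fu^m$ to $ft^{k-m}$. For the last claim, the nonnegative part of a finitely
generated $\bZ$-graded algebra is finitely generated, and the whole algebra is obtained
from this part by adjoining $t^{-1}$.
\end{proof}

\begin{lem}\label{restriction}
For subspaces $B'\subset B$ and $C'\subset C$ the restriction of polynomials defines a
surjection $\cR(X;B,C)\to\cR(X;B',C')$.
\end{lem}
\begin{proof}
The inclusions $B'\subset B$, $C'\subset C$ and any projections $B\to B'$, $C\to C'$
respect the cones $O$. So the restriction is well defined, and the pull-back along the
projections is a right inverse.
\end{proof}

\subsection{Bases}
Now let $X$ be the rational normal curve of degree $e$, where $e=0$ corresponds to a
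point. We choose a basis $f_\al$, $\al\in P$, of $V$ such that $O$ is the closure of the
set of vectors
\begin{equation}\label{o}
o=\sum_{(i,j,s)\in P}z^s\be_i\gamma_jf_{(i,j,s)},\qquad z\in\bC^*,\quad
\be_i,\gamma_j\in\bC .
\end{equation}
Let $\xi_\al\in V^*$ be the dual basis. We write $f^\bs$ and $\xi^\bs$ for the monomials
with exponent $\bs$.

\begin{prop}\label{span}
The relations \eqref{relations} hold in $L_{m,M}$. The cyclic module defined by these
relations is spanned by the monomials $f^\bs$, $\bs\in S(m,M)$.
\end{prop}
\begin{proof}
For $f\in F_{m,M}$ the polynomial $f(v+t_1o_1+\dots+t_ro_r)$ has total degree at most
$rm+M$ in $t_1,\dots,t_r$. This proves the first claim.

Let $K_k\subset S^k(V)$ be the span of the powers $o^k$, $o\in O$. We expand the $k$-th
power of \eqref{o} in the variables $z,\be_i,\gamma_j$. Each coefficient lies in $K_k$ and
is a linear combination of all the monomials of one content, with positive coefficients.
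Let $\bt$ be supported on an antichain. By Lemma \ref{minimal} the space $K_{|\bt|}$
contains an element
\[
\rho_\bt=f^\bt+(\text{monomials of larger weight}).
\]

Suppose that $\bs$ violates \eqref{ineq} for antichains $P_1,\dots,P_r$. We may assume
that they are disjoint. Let $\bt_i$ be the restriction of $\bs$ to $P_i$. The product
$\rho_{\bt_1}\cdots\rho_{\bt_r}$ is a linear combination of the relations
\eqref{relations}. Multiplying it by $f^{\bs-\bt_1-\dots-\bt_r}$, we express $f^\bs$
through monomials of the same degree and larger weight. There are finitely many monomials
of each degree, so the second claim follows by descending induction on the weight.
\end{proof}

\begin{lem}\label{minors}
For every chain $\al_1\prec\dots\prec\al_k$ the space $F_1$ contains a homogeneous
polynomial of the form
$\xi_{\al_1}\cdots\xi_{\al_k}+(\text{monomials of smaller weight})$.
\end{lem}
\begin{proof}
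Choose lifts $(x_p,y_p)$ with $x_1<\dots<x_k$ and $y_1<\dots<y_k$. The mode of
$\pi(x_p,y_q)$ lies between the modes of $\al_1$ and $\al_k$. So we can form the matrix
$(\xi_{\pi(x_p,y_q)})_{p,q=1}^k$, a submatrix of a block Hankel matrix. At the point
\eqref{o} its entries are
\[
\bigl(z^{\lfloor x_p/b\rfloor}\be_{x_p\bmod b}\bigr)
\bigl(z^{\lfloor y_q/c\rfloor}\gamma_{y_q\bmod c}\bigr).
\]
Thus it has rank at most one on $O$, and its determinant belongs to $F_1$. The term of
the determinant given by a permutation $\sigma$ has weight
$\sum_p(cx_p+by_{\sigma(p)})^2$. By the rearrangement inequality this is maximal only for
the identity permutation.
\end{proof}

\begin{thm}\label{basis}
The vectors $f^\bs\ell_{m,M}$, $\bs\in S(m,M)$, form a basis of $L_{m,M}$ and the
relations \eqref{relations} are defining. Moreover, $F_{m,M}=F_{1,0}^mF_{0,1}^M$, and
this space has a basis of homogeneous polynomials
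$\xi^\bs+(\text{monomials of smaller weight})$, $\bs\in S(m,M)$.
\end{thm}
\begin{proof}
By Proposition \ref{Minkowski} and Lemma \ref{minors}, the subspace
$F_{1,0}^mF_{0,1}^M$ of $F_{m,M}$ contains a polynomial of this form for each
$\bs\in S(m,M)$. These polynomials are linearly independent, so
$\dim L_{m,M}\ge|S(m,M)|$. Proposition \ref{span} gives the opposite inequality, even for
the module defined by \eqref{relations}. All the claims follow.
\end{proof}

\begin{example}
Let $b=c=2$ and $e=1$. The poset $P$ has $8$ elements, $9$ chains of size two and no
longer chains. Hence $\dim L_1=18$. The nine determinants are the quadrics through
$\bP^1\times\bP^1\times\bP^1\subset\bP^7$.
\end{example}

\section{Geometry}\label{geometry}
In this section we first finish the proof of Theorem \ref{B}. We then turn to all the
remaining varieties $X$.

\subsection{Graph closures and toric degenerations}
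The space $F_1$ contains the constants and the linear functions. Hence the map
$v\mapsto[\exp(v)\ell_{1,0}]$ gives a birational map from
$\bP(L_{0,1})=\bP(\bC\oplus V)$ to a subvariety of $\bP(L_1)$. Let
$\G\subset\bP(L_{1,0})\times\bP(L_{0,1})$ be the closure of its graph.

\begin{proof}[Proof of Theorem \ref{B}]
The basis and the relations are given by Theorem \ref{basis}. The component of bidegree
$(m,M)$ of the coordinate ring of $\G$ is $F_{1,0}^mF_{0,1}^M$, which equals $L_{m,M}^*$
by the same theorem. Choose a monomial order that compares first the degrees and then the
weights. The initial algebra of $\bigoplus F_{m,M}$ is then the algebra of the semigroup
$\{(\bs,m,M):\bs\in S(m,M)\}$. This semigroup consists of all integer points of a rational
polyhedral cone, so it is finitely generated and normal. An algebra with a finitely
generated initial algebra degenerates flatly to it, and is normal and Cohen--Macaulay if
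the initial algebra is normal \cite{CHV}.
\end{proof}

\subsection{A linear section}
From now until the end of Subsection \ref{Nagata} we assume that $X$ is neither a point
nor a rational normal curve. In particular, $a\ge3$. The assumption is used through the
following elementary lemma, in which linear forms are regarded as functions on
$\widehat X$.

\begin{lem}\label{constant}
Let $H\subset A^*$ be a hyperplane. If $g\in\bC(X)$ and $gH\subset A^*$, then $g$ is
constant.
\end{lem}
\begin{proof}
Let $H_j$ be the space of $\xi\in A^*$ such that $g^i\xi\in A^*$ for $0\le i\le j$. Then
$H_1\supset H$, and $H_{j+1}$ is the kernel of the map $H_j\to A^*/H_1$,
$\xi\mapsto g^j\xi$. So $\dim H_j\ge a-j$ and there is a nonzero $\xi\in H_{a-1}$. If $g$
is not constant, then $\xi,g\xi,\dots,g^{a-1}\xi$ is a basis of $A^*$. In this case $X$ is
a rational normal curve.
\end{proof}

\begin{constr}\label{construction}
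Let $N=3\binom{a+1}2$. Choose a very general collection of pairs
$(x_i,g_i)\in\widehat X\times\bC^3$, $1\le i\le N$, that is, a collection outside a
countable union of proper closed subsets. The points $[x_i]$ are distinct. We view $\bC^N$
as an algebra with componentwise multiplication and standard basis $\epsilon_i$. A form on
$\widehat X$ gives an element of $\bC^N$ by evaluation at the $x_i$. Evaluation at the $g_i$
identifies $(\bC^3)^*$ with a subspace $G\subset\bC^N$.

Let $A_2^*$ be the space of quadratic forms restricted to $\widehat X$. Since
$N\ge3\dim A_2^*$ and the pairs are general, the multiplication map
\begin{equation}\label{injective}
G\T A_2^*\to\bC^N\quad\text{is injective.}
\end{equation}
Multiplying by a nonzero linear form, we see that $G\T A^*\to\bC^N$ is injective as well.
We put
\[
B=\bC^N/GA^*,\qquad b=\dim B=N-3a=3\binom a2 .
\]
Let $y_i\in B$ be the class of $\epsilon_i$. Let $U=A\T B$ and let $Y\subset\bP(U)$ be the
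Segre image of $X\times\bP(B)$, with affine cone $\widehat Y$. Finally, set
\[
p_i=x_i\T y_i,\qquad W=\mathrm{span}\{p_1,\dots,p_N\},\qquad T_i=A\T y_i+x_i\T B .
\]
\end{constr}

The space $T_i$ is the affine tangent space of $\bP(A)\times\bP(B)$ at $[p_i]$. So it
contains the Zariski tangent space of $\widehat Y$ at $p_i$.

\begin{prop}\label{section}
The space of linear relations among $p_1,\dots,p_N$ is $G$. Moreover,
\[
W\cap\widehat Y=\bigcup_i\bC p_i,\qquad W\cap T_i=\bC p_i,\qquad W+T_i\ne U .
\]
In particular, the scheme $Y\cap\bP(W)$ consists of $N$ reduced points.
\end{prop}
\begin{proof}
For a nonzero $x\in\widehat X$ let $H=x^\perp\subset A^*$. Let $E_x=\bC\epsilon_i$ if
$[x]=[x_i]$, and let $E_x=0$ if there is no such $i$. We claim that for $f\in\bC^N$
\begin{equation}\label{claim}
fH\subset GA^*+E_x\quad\Longrightarrow\quad f\in G+E_x .
\end{equation}
For each nonzero $\xi\in H$ choose $h_\xi\in G\T A^*$ with $f\xi\equiv h_\xi$ modulo
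$E_x$. Since $HE_x=0$, we have $\xi'h_\xi=\xi h_{\xi'}$ in $\bC^N$. By \eqref{injective}
the same equality holds in $G\T A_2^*$. Hence $g=h_\xi/\xi\in G\T\bC(X)$ does not depend on
$\xi$. By Lemma \ref{constant} its three components are constant, so $g\in G$. Now
$(f-g)H\subset E_x$. If $[x_j]\ne[x]$, then some form in $H$ does not vanish at $x_j$, so
the $j$-th coordinate of $f-g$ is zero. This proves \eqref{claim}.

The contraction of $p=\sum f_jp_j$ with $\xi\in A^*$ is the class of $f\xi$ in $B$. Thus
$p=0$ for $f\in G$. Conversely, if $p=0$, then \eqref{claim} for a point $x$ with $E_x=0$
gives $f\in G$. Since $G$ is general, the $p_i$ are nonzero and pairwise nonproportional.
If $p=x\T y\in\widehat Y$ is nonzero, then \eqref{claim} applies to $x$ and shows that $p$
is a multiple of some $p_i$. If $p\in T_i$, then \eqref{claim} applies to $x_i$ and shows
that $p\in\bC p_i$. Finally,
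\[
\dim(W+T_i)=(N-3)+(a+b-1)-1=2b+4a-5<ab,
\]
because $(a-2)b\ge3a(a-2)>4a-5$ for $a\ge3$.
\end{proof}

The next lemma says that one can move $W$ so that its $N$ points leave $Y$ independently
of each other. We fix vectors $\nu_i\in U\setminus(W+T_i)$.

\begin{lem}\label{family}
There are affine maps $y_i(z)$ from $\bC^N$ to $B$ with $y_i(0)=y_i$, and linear maps
$\Theta_z:W\to U$, such that for all $z\in\bC^N$ and all $i$
\[
\Theta_z(p_i)=x_i\T y_i(z)+z_i\nu_i .
\]
\end{lem}
\begin{proof}
The formula defines a linear map on $W\simeq\bC^N/G$ if and only if
\[
\sum_ig_i\T x_i\T(y_i(z)-y_i)=-\sum_iz_i\,g_i\T\nu_i\quad\text{in }\bC^3\T A\T B .
\]
The vectors $g_i\T x_i$ span $\bC^3\T A$, since $G\T A^*\to\bC^N$ is injective. So this
system has a solution $y_i(z)-y_i$ that is linear in $z$.
\end{proof}

\subsection{A chart of the Grassmannian}
We take $C=W^*\oplus\bC$, so that $c=N-2$. Then $V=\Hom(W,U)\oplus U$, and $O$ consists of
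the pairs $(\la\T p,\mu p)$ with $\la\in W^*$, $\mu\in\bC$ and $p\in\widehat Y$.

Choose a decomposition $U=W\oplus W'$, with projections $\pr$ and $\pr'$. The space
$\cH=\Hom(W,W')$ is a chart of the Grassmannian of subspaces of $U$: a map $\phi$
corresponds to its graph $W_\phi$. Consider the closed subvariety
\[
Z=\{(\phi,[p])\in\cH\times\bP(U):\ p\in\widehat Y\cap W_\phi\}.
\]

\begin{dfn}
Let $\cA_k$ be the space of polynomials $F(\phi,v)$ on $\cH\times U$ that are homogeneous
of degree $k$ in $v$ and vanish to order at least $k$ at each point $(\phi,p)$ with
$(\phi,[p])\in Z$. We set $\cA=\bigoplus_{k\ge0}\cA_k$.
\end{dfn}

\begin{prop}\label{chart}
If $\cR(X;B,C)$ is finitely generated, then so is $\cA$.
\end{prop}
\begin{proof}
We write a point of $V$ as $(\psi,v)$ and put $\Delta=\det(\pr\circ\psi)$. Then
$\Delta\in F_1$. The group $GL(W)\times\bC^*$ acts on
$\cR(X;B,C)[(\Delta u)^{-1}]$, where the second factor rescales $u$. The group is
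reductive, so the algebra of invariants is finitely generated. We show that this algebra
is $\cA$.

The $GL(W)$ invariant functions on the set $\Delta\ne0$ are the polynomials in $v$ and
$\phi=(\pr'\circ\psi)(\pr\circ\psi)^{-1}$. Note that $W_\phi$ is the image of $\psi$. So
our algebra consists of the polynomials $F(\phi,v)$ such that $\Delta^mF\in F_m$ for some
$m$. It is graded by the degree in $v$, since rescaling $v$ preserves $O$. Let $F$ be
homogeneous of degree $k$ in $v$.

Assume that $\Delta^mF\in F_m$ and let $(\phi,[p])\in Z$. Choose $\la\in W^*$ with
$\la(\pr\,p)=1$. For any $(\dot\phi,\dot v)\in\cH\times U$ consider the curve
\[
\psi(t)=(1+\phi+t\dot\phi)\circ(1+t^{-1}\la\T\pr\,p),\qquad v(t)=t^{-1}p+\dot v .
\]
It is the sum of $t^{-1}(\la\T p,p)$ and a polynomial in $t$. So elements of $F_m$ have
poles of order at most $m$ at $t=0$. On this curve $\Delta=1+t^{-1}$. Hence
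\[
F(\phi+t\dot\phi,v(t))=t^{-k}F(\phi+t\dot\phi,p+t\dot v)
\]
is regular at $t=0$. Since $(\dot\phi,\dot v)$ is arbitrary, $F\in\cA_k$.

Conversely, let $F\in\cA_k$ and choose $m$ such that $\Delta^mF$ is a polynomial on $V$.
Take general points $(\psi,v)\in V$ and $(\la\T p,\mu p)\in O$. As $t\to0$, the image of
$\psi+t^{-1}\la\T p$ tends to $\bC p+\psi(\ker\la)$, and this subspace lies in the chart
$\cH$. So the corresponding map $\phi(t)$ is regular at $t=0$ and $(\phi(0),[p])\in Z$.
Therefore
\[
F(\phi(t),v+t^{-1}\mu p)=t^{-k}F(\phi(t),\mu p+tv)
\]
is regular at $t=0$, and $\Delta^mF$ has degree at most $m$ in $t^{-1}$. This is a closed
condition on the irreducible variety $V\times O$, so $\Delta^mF\in F_m$.
\end{proof}

\subsection{The Nagata ring}\label{Nagata}
For $k\ge0$ and $\bl\in\bZ_{\ge0}^N$ let $R_{k,\bl}$ be the space of forms $Q$ of degree
$k$ on $W$ such that
\begin{equation}\label{system}
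\pa_{p_i}^{\,l_i+1}Q=0,\qquad i=1,\dots,N .
\end{equation}
Equivalently, $Q$ vanishes to order at least $k-l_i$ at $p_i$ for each $i$. We put
\[
\cN_k=\bigoplus_\bl z^\bl R_{k,\bl},\qquad
\cN=\bigoplus_{k\ge0}\cN_k\subset\bC[z_1,\dots,z_N]\T\bC[W].
\]
Thus $\cN$ is the Cox ring of the blow-up of $\bP(W)=\bP^{N-4}$ at the points $[p_i]$.
The configuration of the $p_i$ is determined by $G$ up to isomorphism, so it is very
general. We need two consequences of this.

First, for all $k$ and $\bl$ the linear system \eqref{system} has the largest rank possible
for $N$ vectors of $W$. Second, we can apply the following theorem of Mukai \cite{M1,M2}
(see also \cite[Section 1]{CT}).

\begin{thm}[Mukai]\label{Mukai}
If $\frac12+\frac1r+\frac1{N-r}\le1$ for integers $0<r<N$, then the Cox ring of the blow-up
of $\bP^{r-1}$ at $N$ very general points is not finitely generated.
\end{thm}

In our case $r=N-3\ge15$, so $\cN$ is not finitely generated.

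We now compare $\cA$ with $\cN$. For $z$ near zero the image of $\Theta_z$ is $W_{\phi(z)}$,
where $\phi(z)\in\cH$ is regular at zero and $\phi(0)=0$. Taking Taylor series in $z$, we
get a homomorphism
\[
\theta:\cA\to\bC[[z]]\T\bC[W],\qquad (\theta F)(z,w)=F(\phi(z),\Theta_z(w)).
\]
Let $\hN_k$ be the $\bC[[z]]$ module of all series $\sum_\bl z^\bl Q_\bl$ with
$Q_\bl\in R_{k,\bl}$.

\begin{lem}\label{upper}
One has $\theta(\cA_k)\subset\hN_k$.
\end{lem}
\begin{proof}
Let $F\in\cA_k$. If $z$ is near zero and $z_i=0$, then $(\phi(z),[\Theta_z(p_i)])\in Z$ by
Lemma \ref{family}. So $\theta F$ vanishes to order at least $k$ at all such points
$(z,p_i)$. Hence the coefficient of $z_i^l$ in $\theta F$ vanishes to order at least $k-l$
at $w=p_i$, identically in the other coordinates of $z$.
\end{proof}

\begin{prop}\label{lower}
The $\bC[[z]]$ module $\hN_k$ is generated by $\theta(\cA_k)$.
\end{prop}
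\begin{proof}
Let $D_k\subset\hN_k$ be the submodule generated by $\theta(\cA_k)$. It suffices to show
that for all $\bl$ and $Q\in R_{k,\bl}$ the module $D_k$ contains an element
\begin{equation}\label{leading}
z^\bl\,(Q+\text{terms of positive degree in }z).
\end{equation}
Indeed, we can then approximate any element of $\hN_k$ by elements of $D_k$ in the $z$-adic
topology, and submodules of a finite $\bC[[z]]$ module are closed.

Let $\hO$ be the completed local ring of $\cH$ at zero and let $\cI$ be the ideal sheaf of
$Z$. Global sections of $\cI^k(k)$ belong to $\cA_k$, and taking global sections commutes
with the flat base change from $\cH$ to $\mathrm{Spec}\,\hO$. The formula for $\theta$ makes
sense for forms on $U$ with coefficients in $\hO$. So if such a form $F$ is a section of
$\cI^k(k)$ on $\mathrm{Spec}\,\hO\times\bP(U)$, then $\theta F\in D_k$. We construct $F$ in
three steps.

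\emph{Step 1: the branches of $Z$.} By Proposition \ref{section} the fiber of $Z$ over zero
consists of the reduced points $[p_i]$. Hence the completed local ring of $Z$ at
$(0,[p_i])$ is a quotient $\hO/J_i$. We lift the affine coordinates of $\bP(U)$ near $[p_i]$
from $\hO/J_i$ to $\hO$. This gives a vector $\tilde p_i\in\hO\T U$ with
$\tilde p_i(0)=p_i$. After completion at $(0,[p_i])$, the ideal $\cI$ is generated by $J_i$
and by the linear forms over $\hO$ that vanish at $\tilde p_i$.

\emph{Step 2: the functions $\zeta_i$.} The map $z\mapsto(\phi(z),[\Theta_z(p_i)])$ sends
the germ of the hyperplane $z_i=0$ to $Z$. So all elements of $\theta(J_i)$ are divisible by
$z_i$. Suppose that none of them has a linear term. Then
$\dot\phi=\frac{\pa\phi}{\pa z_i}(0)$ is tangent to $\mathrm{Spec}\,\hO/J_i$, and hence lifts
to a tangent vector of $Z$ at $(0,[p_i])$. This gives $\dot p\in T_i$ with
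$\dot\phi(p_i)=\pr'(\dot p)$. On the other hand, differentiating the identity
$\phi(z)\circ\pr\circ\Theta_z=\pr'\circ\Theta_z$ at zero, we get
\[
\dot\phi(p_i)=\pr'\Bigl(x_i\T\frac{\pa y_i}{\pa z_i}+\nu_i\Bigr).
\]
Thus $\nu_i\in W+T_i$, a contradiction. We conclude that there is $\zeta_i\in J_i$ such that
$\theta\zeta_i/z_i$ is a power series with constant term one.

\emph{Step 3: extending $Q$.} Replace $p_i$ by $\pr\,\tilde p_i$ in \eqref{system}. We get a
linear system over the local ring $\hO$. Let $\varrho$ be its rank at the closed point. Then
some minor of size $\varrho$ is a unit. All larger minors vanish, because $\varrho$ is the
largest possible rank. Hence $Q$ lifts to a solution $\tilde Q$, a form of degree $k$ on $W$
with coefficients in $\hO$. We set
\[
F=\zeta_1^{l_1}\cdots\zeta_N^{l_N}\cdot(\tilde Q\circ\pr).
\]
If $l_i<k$, then $\tilde Q\circ\pr$ lies in the $(k-l_i)$-th power of the ideal generated by
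the linear forms vanishing at $\tilde p_i$. So in all cases Step 1 shows that $F$ belongs to
$\cI^k(k)$ at each point $(0,[p_i])$. The set where $F$ does not belong to $\cI^k(k)$ is
closed in $\mathrm{Spec}\,\hO\times\bP(U)$ and misses the closed fiber. By properness it is
empty. Finally, $\Theta_0$ is the inclusion of $W$, so $\theta F$ has the form
\eqref{leading}.
\end{proof}

\begin{thm}\label{infinite}
The algebra $\cA$ is not finitely generated.
\end{thm}
\begin{proof}
Assume the contrary. Then there is $k_0$ such that
$\cA_k=\sum_{0<j<k}\cA_j\cA_{k-j}$ for all $k>k_0$. By Lemma \ref{upper} and Proposition
\ref{lower} we get $\hN_k=\sum_{0<j<k}\hN_j\hN_{k-j}$. Taking the coefficient of each
monomial $z^\bl$, we obtain $\cN_k=\sum_{0<j<k}\cN_j\cN_{k-j}$ for $k>k_0$. Every $\cN_k$ is a
finite module over $\cN_0=\bC[z]$, being a submodule of a finite free module. So $\cN$ is
finitely generated, which contradicts Theorem \ref{Mukai}.
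\end{proof}

\subsection{The classification and its consequences}
We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{A}]
Condition (ii) means that $F_m=F_1^m$ for all $m$. So (i) implies (ii) by Theorem
\ref{basis}, and (ii) implies (iii) because $F_1$ is finite-dimensional. Clearly, (iii)
implies (iv). Suppose that (i) fails. By Proposition \ref{chart} and Theorem
\ref{infinite}, the algebra $\cR(X;B,C)$ is not finitely generated when both inequalities
\eqref{bounds} are equalities. By Lemma \ref{restriction} the same is true for all larger
$B$ and $C$. So (iv) fails.
\end{proof}

\begin{cor}
Assume \eqref{bounds} and let $X$ be neither a point nor a rational normal curve.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For any basis of $V$ and any monomial order, the semigroup of pairs $(\bs,m)$ such
that $\bs$ is the leading exponent of an element of $L_m^*$ is not finitely generated.
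\item The symbolic Rees algebra of the ideal of $X\times\bP(B)\times\bP(C)$ is not
Noetherian.
\item If $X$ is smooth, then the blow-up of $\bP(V)$ along $X\times\bP(B)\times\bP(C)$ is
not a Mori dream space.
\end{enumerate}
\end{cor}
\begin{proof}
Lifts of generators of the semigroup in (1) would generate $\cR(X;B,C)$. Claim (2) follows
from Lemma \ref{symbolic}. The same lemma identifies $\cR(X;B,C)$ with the Cox ring of the
blow-up in (3), and the Cox ring of a Mori dream space is finitely generated \cite{HK}.
\end{proof}

\begin{example}
Let $X$ be the Segre product of $\bP^{n_1-1},\dots,\bP^{n_s-1}$. Then $O$ is the set of
tensors of rank at most one and format $n_1\times\dots\times n_s\times b\times c$. The algebra
is finitely generated for all $b$ and $c$ if and only if $n_1\cdots n_s\le2$, that is, for
matrices and for pencils of matrices.
\end{example}

We close with an application to PBW degenerations. Let $\fg$ be the simply laced Kac--Moody
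algebra whose diagram consists of a central node and three arms with $2$, $8$ and $15$ further
nodes. Let $\om$ be the fundamental weight of the central node and let $\gr L(m\om)$ be the
PBW graded space of the integrable highest weight module $L(m\om)$. The embeddings
$L((m+m')\om)\to L(m\om)\T L(m'\om)$ respect the PBW filtrations. They define a
multiplication on the sum of the restricted duals $(\gr L(m\om))^*$.

\begin{cor}\label{KM}
There is no $m_0$ such that the algebra $\bigoplus_{m\ge0}(\gr L(m\om))^*$ is generated by
its components with $m\le m_0$.
\end{cor}
\begin{proof}
Grade $\fg$ by the coefficient of the central simple root and let
$\fu=\bigoplus_{k>0}\fg_{-k}$. This algebra is generated by
$V=\fg_{-1}\simeq\bC^3\T\bC^9\T\bC^{16}$, and the central Chevalley generator $f$ is a tensor of
rank one. By \cite[Corollary 10.4]{K}, the module $L(m\om)$ is the quotient of $\U(\fu)$ by
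the left ideal generated by the $\fg_0$ module $\U(\fg_0)f^{m+1}$. Hence
$L(m\om)/[\fu,\fu]L(m\om)$ is our module $L_m$ for $X=\bP^2$.

A vector of depth $k$ has PBW degree at most $k$. Its PBW degree is smaller than $k$ exactly
when it lies in $[\fu,\fu]L(m\om)$. So the algebra in question is nonnegatively graded by the
difference of the depth and the PBW degree, and its part of degree zero is
$\cR(\bP^2;\bC^9,\bC^{16})$. This part is a quotient algebra with finite-dimensional
components. It is not finitely generated by Theorem \ref{A}.
\end{proof}

\end{document}
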